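# A short proof of global regularity for wave maps into spheres with small critical norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tao's theorem that a wave map from $\mathbb R^{1+n}$ to a sphere, $n\ge2$, stays smooth for all time if its data are smooth and small in $\dot H^{n/2}\times\dot H^{n/2-1}$. One argument covers every dimension. It uses no null frame spaces, no angular decompositions and no bilinear restriction theorem.

## 1. Introduction

Fix integers $m,n\ge2$. On $\mathbb R^{1+n}$ we raise indices with the metric $\mathrm{diag}(-1,1,\dots,1)$ and write $\partial=(\partial_t,\nabla)$ and $\Box=\partial^\alpha\partial_\alpha=\Delta-\partial_t^2$. A *classical wave map* is a smooth map $\phi$ into $S^{m-1}\subset\mathbb R^m$ that equals a constant $\phi_\infty$ outside a finite union of light cones and solves
$$\Box\phi=-\phi\Lambda,\qquad \Lambda:=\partial^\alpha\phi\cdot\partial_\alpha\phi. \tag{1}$$
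Put $\phi[t]=(\phi(t),\partial_t\phi(t))$. *Classical data* are smooth, equal $(\phi_\infty,0)$ outside a compact set, and satisfy $|\phi|=1$ and $\phi\cdot\partial_t\phi=0$. We prove the main theorem of [17].

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(n,m)>0$ such that all classical data with $\|\phi[0]\|_{\dot H^{n/2}\times\dot H^{n/2-1}}\le\varepsilon_0$ extend to a classical wave map on $\mathbb R^{1+n}$. Moreover, for $|s-n/2|\le1/20$,*
$$\sup_t\|\phi[t]\|_{\dot H^s\times\dot H^{s-1}}\lesssim\|\phi[0]\|_{\dot H^s\times\dot H^{s-1}}. \tag{2}$$

Tataru [21] obtained the corresponding result in the smaller Besov space $\dot B^{n/2}_{2,1}$ by means of null frame spaces. Tao added a renormalization and reached $\dot H^{n/2}$, first for $n\ge5$ [16] and then for $n\ge2$ [17]. For $n\ge4$ there is a short proof by Shatah and Struwe [13]. For $n=2,3$, the later proofs known to us, such as those in [10, 22, 15], still rest on null frame spaces.

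The closest work in method is that of Candy and Herr [3]. They recover the Besov result in the atomic space $U^2$, using Candy's bilinear restriction estimates [2], and leave the Sobolev case aside.

Our argument has three ingredients.

1. We estimate only the tangential part of each Littlewood–Paley piece $\phi_k$, read in a moving frame. The constraint $|\phi|=1$ determines the normal part. We write the equation as $\phi\wedge\Box\phi=0$, as in [11]. Every resulting term is a bounded coefficient times $\phi_jF$, where $F$ is either $\Box\phi_l$ or a null form.
2. A single inequality bounds all these terms. A footnote in [17] observes that an $L^{4/3}_tL^2_x$ bound for null forms would combine with the $L^4_tL^\infty_x$ Strichartz estimate. We use an elementary substitute: $F$ is the sum of an $L^{4/3}_tL^2_x$ function and an $L^2$ function that is small near the light cone.
3. We test the equation against step functions of free waves. This requires the $L^2$ null form estimate to be divisible in time. Results of this kind were derived in [20, 15, 2] from the theory of bilinear restriction. Here a crude version is enough, and it follows from $TT^*$ and the energy flux through cones (Lemma 5).

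Frequency envelopes and frequency-by-frequency renormalization come from [16, 17]. Frames built along a regularization of the map appear in [22, 19]. Atomic spaces, their embeddings, and interpolation between them are taken from [9, 5]. Flux through cones is also an ingredient of [18]. The free wave estimates below are variants of those in [6, 4, 8].

All of these tools are proved here in the form we need. Beyond textbook inequalities such as Hardy–Littlewood–Sobolev, we quote only classical local existence and the stationary phase bound (33).

## 2. Notation and preliminary reduction

Implicit constants depend only on $n$ and $m$, and $\varepsilon>0$ is small depending on them. We write $j\approx k$ for $j=k+O(1)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are spatial, while $L^rL^s=L^r_tL^s_x$ and $L^2=L^2L^2$. The null form $\mathcal N(u,v)=\partial^\alpha u\,\partial_\alpha v$ satisfies
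$$2\mathcal N(u,v)=\Box(uv)-u\,\Box v-v\,\Box u. \tag{3}$$

Let $P_{\le k}$ have symbol $\chi(2^{-k}\xi)$, where $\chi$ is a radial bump function supported in $|\xi|\le2$ and equal to $1$ on $|\xi|\le1$. Put $P_{\le\infty}=1$, $P_k=P_{\le k}-P_{\le k-1}$ and $\tilde P_k=P_{\le k+1}-P_{\le k-2}$, so that $\tilde P_kP_k=P_k$. We write $\phi_k=P_k\phi$ and $\phi_{\le k}=P_{\le k}\phi$, and likewise $\Lambda_k$ and $g_k$. A function has *frequency $2^k$* if its spatial Fourier transform is supported in $2^{k-2}\le|\xi|\le2^{k+2}$.

Let $D_-=\big||\tau|-|\xi|\big|$. For dyadic $d$, let $Q_{\ge d}$ be the sharp restriction of the spacetime Fourier transform to $\{D_->d\}$. Put $Q_{<d}=1-Q_{\ge d}$ and $Q_d=Q_{\ge d}-Q_{\ge2d}$.

We use the local averages
$$[f]_l=\sup_x\Big(2^{ln}\int_{|y|\le2^{-l}}|f(x+y)|^2\,dy\Big)^{1/2}\lesssim\min\big(\|f\|_\infty,\,2^{ln/2}\|f\|_2\big).$$
Let $P$ be $P_l$ or $P_{\le l+O(1)}$, and let $\omega$ be the absolute value of its kernel. Cauchy–Schwarz gives $|P(fg)|^2\lesssim[f]_l^2\;\omega*|g|^2$. Together with duality, this yields
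$$\|Pf\|_\infty\lesssim[f]_l,\qquad \|P(fg)\|_2+\|fPg\|_2\lesssim[f]_l\|g\|_2,\qquad [P(fg)]_{l'}\lesssim[f]_l[g]_{l'}. \tag{4}$$
In particular, if $u,v$ have frequencies $2^j,2^k$ and $\kappa=\min(j,k,l)$, then
$$\|P_{\le l}(buv)\|_2\lesssim\|b\|_\infty[u]_\kappa\|v\|_2. \tag{5}$$
When $\kappa<j$, the frequency restriction on $u$ is not needed in (5).

The sign $\simeq$ denotes a schematic identity, like the $L$ notation of [17]. Components and bounded constants are suppressed. Each term may be averaged over independent spatial translations of its factors, against a measure of mass $O(1)$ that does not depend on the index $\alpha$. All our estimates are invariant under such translations.

For example, the fundamental theorem of calculus gives $[P_k,f]g\simeq2^{-k}(\nabla f)g$, and the same holds for $\tilde P_k$. Splitting $\phi$ at the frequencies $2^{k\pm5}$ and applying this to $f=\phi_{\le k-5}$, we obtain $P_k(\phi g)=\phi_{\le k}g_k+C_k(g)$, where
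$$C_k(g)\simeq\sum_{j\le k,\ l\approx k}2^{j-k}\phi_jg_l+\sum_{j\approx k,\ l\le k+10}\phi_jg_l+\sum_{j>k,\ l\approx j}P_k(\phi_jg_l). \tag{6}$$

Put $\delta=1/10$. Let $K$ be an integer and let $c'$ be a positive sequence with $\|c'\|_{\ell^2}\le\varepsilon$ and $c'_j\le2^{\delta|j-k|}c'_k$ for all $j,k$. Define
$$c_k=c'_k\min(1,2^{K-k}),\qquad \gamma_k=\varepsilon\min(1,2^{K-k}),\qquad e_k=2^{k(1-n/2)}c_k.$$
Adjacent terms of each sequence are comparable, and
$$c_j\le2^{\delta(j-k)}c_k\ \ (j\ge k),\qquad c_k+\sum_{j\ge k}c_j^2\lesssim\gamma_k\le\varepsilon,\qquad c_j\gamma_k\le\varepsilon2^{\delta|j-k|}c_k. \tag{7}$$

**Theorem 2.** *Let $\phi$ be a classical wave map on $[0,T_0]\times\mathbb R^n$ with $\|\partial\phi_k(0)\|_2\le\varepsilon e_k$ for all $k$. Then, on this slab,*
$$\|\partial\phi_k\|_{L^\infty L^2}\le e_k,\qquad \|\partial\phi_k\|_{L^4L^\infty}\lesssim2^{3k/4}c_k.$$

To deduce Theorem 1, we use the classical local theory (see [12]). Classical data have a unique classical solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|\partial\phi\|_{L^2L^\infty}=\infty$ on this interval. The latter assertion follows from the $H^s$ energy estimate, Moser's inequality and Gronwall's lemma.

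Given nontrivial data, put
$$a_k=2^{k(n/2-1)}\|\partial\phi_k(0)\|_2,\qquad c'_k=\varepsilon^{-1}\sum_j2^{-\delta|j-k|}a_j.$$
This choice of $c'$ is admissible if $\varepsilon_0\ll\varepsilon^2$. Since $a_k$ decays rapidly as $k\to+\infty$, we have $a_k\le\varepsilon c_k$ for all $k$ once $K$ is large. Theorem 2 then gives $\|\partial\phi\|_{L^4L^\infty}\lesssim2^{3K/4}$ on $[0,T_*)$, so $T_*=\infty$. The bound (2) follows from $c_k\le c_k'$ and Young's inequality. Negative times are handled by time reversal.

## 3. The iteration spaces and key estimates

Let $I=[0,T]$. A *half-wave* is a function $u=e^{\pm it|D|}f$, and we put $\|u\|=\|f\|_2$. An *$r$-atom* is a finite sum $\sum_J1_J(t)u_J$, where the $J$ are disjoint intervals, the $u_J$ are half-waves, and $\sum_J\|u_J\|^r\le1$. Fix $p<2<q<4$ by
$$\frac1q=\frac12-\frac1{48n},\qquad \frac1p+\frac1q=1.$$
Every $2$-atom is a $q$-atom.

We use three norms. The first measures the renormalized map, the second measures $\partial\phi_k$, and the third measures coefficients:
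$$\|W\|_V=\|\partial W(0)\|_2+\sup_{v\ q\text{-atom}}\Big|\int_I\!\int\Box W\,v\,dx\,dt\Big|,$$
$$\|f\|_{S_k}=\|f\|_{L^\infty L^2}+\sup_{l\le k}2^{-k/4}2^{-l(n-1)/2}\big\|[f]_l\big\|_{L^4_t},$$
$$\|b\|_B=\|b\|_{L^\infty L^\infty}+\sup_{0\ne z\in\mathbb R^{1+n}}|z|^{-1/4}\|b(\cdot+z)-b\|_{L^4L^\infty}.$$
The space $B$ is an algebra. It is stable under composition with smooth functions, and it contains $1_I$ and $1_{I^c}$ with norm $O(1)$.

**Theorem 3.** *Let $j,k\in\mathbb Z$, $l\in\mathbb Z\cup\{\infty\}$ and $\kappa=\min(j,k,l)$.*

* *(Atomic decomposition) If $W\in C^2(I;L^2)$ has frequency $2^k$, then on $I$*
$$\partial W=\sum_a\lambda_a\sum_J1_J\,\partial u_{a,J},\qquad \sum_a|\lambda_a|\lesssim\|W\|_V, \tag{8}$$
*where each $2^k\sum_J1_Ju_{a,J}$ is a $2$-atom of frequency $2^k$.*

* *(Strichartz estimate) Every $q$-atom $u$ of frequency $2^k$ satisfies*
$$\|u\|_{S_k}\lesssim1. \tag{9}$$

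* *(Time cutoffs) If the $G_J$ have frequency $2^k$ and the intervals $J$ are disjoint, then*
$$\Big\|Q_{\ge d}\sum_J1_JG_J\Big\|_{L^2}^2\lesssim\sum_J\Big(d^{-1}\|1_JG_J\|_{L^\infty L^2}^2+d^{-2}2^{-2k}\|1_J\Box G_J\|_{L^2}^2\Big). \tag{10}$$

* *(Null form estimate) Half-waves $u,v$ of frequencies $2^j,2^k$ satisfy*
$$\|P_{\le l}\mathcal N(u,v)\|_{L^2}\lesssim2^{\kappa(n-1)/2}2^{j+k}\|u\|\|v\|. \tag{11}$$

* *(Product estimate) Let $u$ be a $2$-atom of frequency $2^j$ and $v$ a $q$-atom of frequency $2^k$. For $d\le2^{\min(j,l)}$,*
$$\|Q_{\ge d}P_{\le l}(buv)\|_{L^2}\lesssim2^{jn/2}\rho\,2^{-j/6}d^{-1/3}\|b\|_B,\qquad \rho:=2^{(\kappa-j)(n/2-5/6)}. \tag{12}$$

This theorem concerns only the linear wave equation and is proved in Sections 6–8. The point of (12) is that the exponent $1/3$ is less than $1/2$, with no loss when $k$ is much larger than $j$.

Combine (8) with (9) and (11), square-summing over intersections of intervals. For $W,W'$ of frequencies $2^j,2^k$ this gives, on $I$,
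$$\|\partial W\|_{S_j}\lesssim\|W\|_V,\qquad \|P_{\le l}\mathcal N(W,W')\|_{L^2}\lesssim2^{\kappa(n-1)/2}\|W\|_V\|W'\|_V. \tag{13}$$

## 4. The main proposition

Let $\phi$ be as in Theorem 2, and suppose that $\|\partial\phi_k\|_{L^\infty L^2}\le3e_k$ on $I$ for all $k$. Bernstein's inequality gives $|\phi_k|\lesssim\varepsilon$ and $|\partial\phi_{\le k}|\lesssim\varepsilon2^k$. Also
$$[\phi-\phi_{\le k}]_k\lesssim\sum_{j>k}2^{(k-j)n/2}c_j\lesssim\varepsilon.$$
So every ball of radius $2^{-k}$ contains a point where $\phi_{\le k}$ is within $O(\varepsilon)$ of the sphere. Hence $|\phi_{\le k}|=1+O(\varepsilon)$ everywhere.

Let $\dagger$ denote transposition and let $\sigma(N)=1-2NN^\dagger/|N|^2$ be the reflection in $N^\perp$. Put
$$\Phi_k=\phi_{\le k}/|\phi_{\le k}|,\qquad N_k=\Phi_{k-1}+\Phi_k,\qquad \Theta_k=\sigma(\Phi_{k-1})\sigma(N_k).$$
The orthogonal matrix $\Theta_k$ sends $\Phi_k$ to $\Phi_{k-1}$. It is a smooth function of $(\phi_{\le k-1},\phi_{\le k})$ and equals $1$ where $\phi_k=0$.

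As $k\to\pm\infty$, $\phi_k$ decays exponentially in every $C^N$. Therefore the product $U_k=\cdots\Theta_{k-1}\Theta_k$ converges, and $U_k\Phi_k=\phi_\infty$. It is bounded in $C^2$ uniformly in $k$, by a constant depending on $\phi$.

Let $\Pi$ be an $(m-1)\times m$ matrix whose rows are an orthonormal basis of $\phi_\infty^\perp$. Our frame is $E_k=\Pi U_k$. It satisfies
$$E_k\phi_{\le k}=0,\qquad E_kE_k^\dagger=1,\qquad E_k^\dagger E_k=1-\Phi_k\Phi_k^\dagger,\qquad E_k=E_{k-1}\sigma(N_k). \tag{14}$$
Define, with norms taken on $I=[0,T]$,
$$W_k=\tilde P_k(E_k\phi_k),\qquad M(T)=\sup_ke_k^{-1}\big(\|\partial\phi_k\|_{S_k}+\|W_k\|_V\big).$$
Since $|\partial E_k|\lesssim\sum_{j\le k}|\partial\Theta_j|\lesssim\varepsilon2^k$, we have
$$\|\partial W_k(0)\|_2\lesssim\varepsilon e_k. \tag{15}$$

**Proposition 4 (Main proposition).** *If $M(T)\le2$, then $M(T)\lesssim\varepsilon$.*

To deduce Theorem 2, note that smoothness and compact support bound the $L^\infty L^2$ norms of $\partial\phi_k$, $\partial^2\phi_k$ and $\Box W_k$ by $C_\phi2^{-|k|/2}e_k$. So if $M(T)\le2$ and $T<T_0$, the frame is defined slightly beyond $T$. Moreover, $M$ changes by at most $C_\phi|T'-T|^{1/4}$ between nearby times $T$ and $T'$. By (15), $M(0)\lesssim\varepsilon$. Proposition 4 and continuity now give $M(T_0)\le1$, which implies Theorem 2 by (4).

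## 5. Renormalized iteration: the proof of Proposition 4

**Step 0. Conventions.**

Extend each $\phi_k$ outside $I$ as a solution of the free wave equation. Let $\psi_j$ stand for any component of $\phi_j$ or of $2^{-j}\partial\phi_j$. Since $\phi_j\simeq2^{-j}\nabla\phi_j$, estimates for the second kind imply those for the first.

The hypothesis and (9) give, for $r\in\{4,\infty\}$ and $l\le j$,
$$\|\psi_j\|_{L^\infty L^2}\lesssim2^{-j}e_j,\qquad \|\psi_j\|_{L^rL^\infty}\lesssim2^{-j/r}c_j,\qquad \big\|[\psi_j]_l\big\|_{L^r_t}\lesssim2^{-j/r}2^{(l-j)(n-1)/2}c_j. \tag{16}$$

The letter $b$ denotes any function with $\|b\|_B\lesssim1$. It may change from term to term but never depends on $\alpha$. Coefficients defined only on $I$ are extended by zero.

**Step 1. Differentiate the frame.**

For $j\le k$, (16) gives on $I$
$$\|U_k-U_j\|_{L^4L^\infty}\lesssim\sum_{i>j}\|\phi_i\|_{L^4L^\infty}\lesssim2^{-j/4},\qquad \|\partial U_j\|_{L^4L^\infty}\lesssim\sum_{i\le j}\|\partial\phi_{\le i}\|_{L^4L^\infty}\lesssim2^{3j/4}.$$
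To estimate $U_k(\cdot+z)-U_k$, compare $U_k$ with $U_j$, where $2^j\sim\min(2^k,|z|^{-1})$. The times within $|z|$ of an endpoint of $I$ contribute $O(|z|^{1/4})$. Thus $\|1_IU_k\|_B\lesssim1$.

The same argument applies to $\phi_{\le k}$. So every fixed smooth function of boundedly many $U_j$ and $\phi_{\le j}$ is a coefficient $b$.

Apply the Leibniz rule to the product defining $U_k$, noting that its partial products are $U_i^\dagger U_j$. On $I$ we get
$$E_k-E_{k-1}\simeq b\,\phi_k,\qquad \partial_\alpha E_k\simeq\sum_{i\le k}\langle k-i\rangle\,b\,\partial_\alpha\phi_i, \tag{17}$$
$$\Box E_k\simeq\sum_{l\le k}\langle k-l\rangle\,b\,\Box\phi_l+\sum_{i\le l\le k}\langle k-i\rangle^2\,b\,\mathcal N(\phi_i,\phi_l). \tag{18}$$

The tangential part of $\partial E_k$ is better than (17) suggests. Put $A_{k,\alpha}=(\partial_\alpha E_k)E_k^\dagger$ and $x\wedge y=xy^\dagger-yx^\dagger$. Since $(\partial_\alpha\sigma(N))\sigma(N)=2|N|^{-2}\,\partial_\alpha N\wedge N$, the last identity in (14) gives
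$$A_{k,\alpha}-A_{k-1,\alpha}=2|N_k|^{-2}(E_{k-1}\partial_\alpha N_k)\wedge(E_{k-1}N_k).$$
Here $E_{k-1}N_k=|\phi_{\le k}|^{-1}E_{k-1}\phi_k$. Summing in $k$, and using (14) again, we find
$$\partial_\alpha E_k=A_{k,\alpha}E_k-\frac{(E_k\partial_\alpha\phi_{\le k})\,\phi_{\le k}^\dagger}{|\phi_{\le k}|^2},\qquad A_{k,\alpha}\simeq\sum_{i\le j\le k}b\,\phi_j\,\partial_\alpha\phi_i. \tag{19}$$

**Step 2. Recover $\partial\phi_k$ from $W_k$.**

On $I$, write
$$\partial\phi_k=E_k^\dagger\partial W_k+R_k. \tag{20}$$
By (14),
$$R_k=E_k^\dagger\Big([E_k,\tilde P_k]\partial\phi_k-\tilde P_k\big((\partial E_k)\phi_k\big)\Big)+|\phi_{\le k}|^{-2}\phi_{\le k}\,(\phi_{\le k}\cdot\partial\phi_k).$$
Since $\phi\cdot\partial_\alpha\phi=0$, we have $\phi_{\le k}\cdot\partial_\alpha\phi_k\simeq C_k(\partial_\alpha\phi)$. So (6) and (17) give
$$R_k\simeq\sum_{j\le k+10,\ l\approx k}\langle k-j\rangle2^j\,b\,\psi_j\psi_l+\sum_{j>k,\ l\approx j}2^j\,b\,P_k(\psi_j\psi_l). \tag{21}$$

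We claim that, for $l'\le k$,
$$\begin{gathered}\|R_k\|_{S_k}\lesssim\varepsilon e_k,\qquad \|R_k\|_{L^4L^2}\lesssim2^{-k/4}e_k,\\ \big\|[R_k]_{l'}\big\|_{L^2_t}\lesssim2^{l'(n-1)/2}e_k,\qquad \|R_k\|_{L^2L^\infty}\lesssim2^{k/2}c_k.\end{gathered} \tag{22}$$
Measure a term of (21) at a fixed time in $\|\cdot\|_2$ or in $[\cdot]_{l'}$. By (4), the result is bounded by the same norm of $2^l\psi_l$ times a function $w(t)$. In the first sum $w=\langle k-j\rangle2^{j-k}\|\psi_j\|_\infty$, and in the second $w=[\psi_j]_k$. For the norm $\|\cdot\|_\infty$ the same bound holds with $[2^l\psi_l]_k$.

By (16) and (7),
$$\|w\|_{L^r_t}\lesssim\varepsilon2^{-k/r}2^{-|j-k|/2}\quad(r=4,\infty),\qquad \|2^l\psi_l\|_{S_k}\lesssim2^{(1/4+\delta)|j-k|}e_k.$$
Hölder's inequality in time and summation in $j$ prove (22).

We can now transfer the product estimate to $\phi$. For a $q$-atom $v$ of frequency $2^k$, with $d$ and $\rho$ as in (12),
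$$\|Q_{\ge d}P_{\le l}(b\,\psi_jv)\|_{L^2}\lesssim\rho\,2^{-j/6}d^{-1/3}c_j. \tag{23}$$
Indeed, by (20) and (8), $\partial\phi_j-1_IR_j$ is a sum of terms $b\cdot(2\text{-atom})$ with total mass $O(e_j)$. This includes the part outside $I$, and (12) applies to each term. For the remainder, (5) and (22) give
$$2^{-j}\|P_{\le l}(b\,1_IR_jv)\|_{L^2}\lesssim2^{-j/2}2^{(\kappa-j)(n-1)/2}c_j,$$
which is acceptable because $d\le2^j$.

Next decompose $\psi_k$ in the same way. Apply (23) to the atoms, and estimate $\psi_jR_k$ by $L^4L^\infty\cdot L^4L^2$. For $d\le2^j\lesssim2^k$ this gives
$$\|Q_{\ge d}(b\,\psi_j\psi_k)\|_{L^2}\lesssim2^{-j/6}d^{-1/3}c_j\,2^{-k}e_k. \tag{24}$$

**Step 3. Estimate the null forms and $\Box\phi_k$ in $L^2$.**

Let $i\le l$ and let $u$ be a half-wave of frequency $2^l$. Then
$$\|\mathcal N(\phi_i,\phi_l)\|_{L^2}\lesssim2^{i/2}c_ie_l,\qquad \|\mathcal N(\phi_i,u)\|_{L^2}\lesssim2^{i/2}c_i2^l\|u\|. \tag{25}$$
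Outside $I$ this is (11). On $I$, substitute (20). The main term is bounded by (13). The other terms are bounded by
$$\|R_i\|_{L^2L^\infty}\|\partial\phi_l\|_{L^\infty L^2}+\|\partial W_i\|_{L^4L^\infty}\|R_l\|_{L^4L^2}\lesssim2^{i/2}c_ie_l.$$
The proof for $u$ is the same, with no term $R_l$.

Now let $i\approx l$ with $i,l\ge k$. On $I$, write $\partial\phi_i=E_l^\dagger\partial W_i+R_i'$, where $R_i'=R_i+(E_i-E_l)^\dagger\partial W_i$. By (22), (17) and (13), $\|[R_i']_k\|_{L^2_t}\lesssim2^{k(n-1)/2}e_l$. Since $E_lE_l^\dagger=1$,
$$\partial^\alpha\phi_i\cdot\partial_\alpha\phi_l=\partial^\alpha W_i\cdot\partial_\alpha W_l+R_i'^{\,\alpha}\cdot\partial_\alpha\phi_l+(E_l^\dagger\partial^\alpha W_i)\cdot R_{l,\alpha}.$$
Hence (13) and (4) give, on $I$,
$$\|P_k(\partial^\alpha\phi_i\cdot\partial_\alpha\phi_l)\|_{L^2}\lesssim2^{k(n-1)/2}e_l^2\le2^{k(3-n)/2}c_l^2.$$
The other interactions in $\Lambda_k$ have highest frequency $\approx k$ and are covered by (25). Summing with (7), we get $\|1_I\Lambda_k\|_{L^2}\lesssim2^{k(3-n)/2}\gamma_k$. It follows that
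$$\|\Box\phi_k\|_{L^2}\lesssim2^{k(3-n)/2}\gamma_k. \tag{26}$$
To see this, write $\Box\phi_k=-\phi_{\le k}\Lambda_k-C_k(\Lambda)$ on $I$. The first term and the first sum in (6) are estimated with $\phi$ in $L^\infty L^\infty$. By Bernstein's inequality, the other two sums are bounded by
$$\sum_{l\le k+10}2^{-kn/2}c_k\,2^{3l/2}\varepsilon+\sum_{j>k}2^{(k-j)n/2}c_j\,2^{j(3-n)/2}\gamma_j\lesssim2^{k(3-n)/2}\gamma_k.$$

**Step 4. Control the distance of $\phi_k$ from the cone.**

We show that, for $d=2^j\le2^k$,
$$\|Q_{\ge d}\partial\phi_k\|_{L^2}\lesssim d^{-1/2}e_k. \tag{27}$$
Write
$$\partial\phi_k=\tilde P_k\Big(1_{I^c}\partial\phi_k+1_IE_j^\dagger\partial W_k+1_I(E_k-E_j)^\dagger\partial W_k+1_IR_k\Big).$$
The first term is handled by (10).

For the second term, (18), (26) and (16) give $\|\Box E_j\|_{L^2L^\infty}\lesssim2^{3j/2}$ on $I$. Together with (17) and (25), this shows that every half-wave $u$ of frequency $2^k$ satisfies
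$$\|1_I\Box(E_j^\dagger u)\|_{L^2}\lesssim2^{j/2}2^k\|u\|.$$
Now use (8), and apply (10) to each atom.

By (17), (8) and (23), the third term contributes
$$\lesssim\sum_{j<i\le k}2^{-i/6}d^{-1/3}c_ie_k\lesssim d^{-1/2}e_k.$$

For the fourth term, use (21) and apply (24), replacing $d$ by $\min(d,2^i)$ when the lower factor has frequency $2^i$. For $i\le k$ we have $\min(d,2^i)\ge2^{i-k}d$. The contribution is therefore
$$\lesssim2^{-k/6}d^{-1/3}e_k\sum_{i\le k+10}\langle k-i\rangle2^{(i-k)/2}+\sum_{i>k}2^{-i/6}d^{-1/3}e_i\lesssim d^{-1/2}e_k.$$

**Step 5. Decompose the null forms.**

Write $\|F\|_{Z_i}\lesssim A$ if $F=F_1+F_2$, where
$$\|F_1\|_{L^{4/3}L^2}\lesssim2^{i/4}A,\qquad \|F_2\|_{L^2}\lesssim2^{i/2}A,\qquad \|Q_dF_2\|_{L^2}\lesssim d^{1/2}A\quad(d\le2^i).$$
In that case Hölder's inequality and Plancherel's theorem give, for $G\in L^2$,
$$\Big|\iint FG\Big|\lesssim A\Big(2^{i/4}\|G\|_{L^4L^2}+\sum_{d\le2^i}d^{1/2}\|Q_{\ge d}G\|_{L^2}\Big). \tag{28}$$

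We claim that, for $i\le l$,
$$\|\Box\phi_l\|_{Z_l}\lesssim2^{l(1-n/2)}\gamma_l,\qquad \|\mathcal N(\phi_i,\phi_l)\|_{Z_i}\lesssim(c_i+\varepsilon2^{(i-l)/2})e_l. \tag{29}$$

The symbol of $\Box$ is $O(d2^l)$ where $D_-\sim d\le2^l$ and $|\xi|\lesssim2^l$. So (27) gives $\|Q_d\Box\phi_l\|_{L^2}\lesssim d^{1/2}e_l$ for $d\le2^l$. With (26), this proves the first bound.

For the second bound, let $A$ be its right-hand side. Put $D=2^i$, $u=\phi_i$, $f=\phi_l$ and $g=Q_{\ge D}f$. By (27), $\|\partial g\|_{L^2}\lesssim D^{-1/2}e_l$. Since $\|g\|_{L^\infty L^2}^2\le2\|g\|_{L^2}\|\partial_tg\|_{L^2}$, we obtain
$$\|g\|_{L^rL^2}\lesssim2^{-l/2-l/r}D^{-1/2}e_l\qquad(2\le r\le\infty).$$
Applying (3) to $u$ and $f-g$ gives $2\mathcal N(u,f)=F_1+F_2$, where
$$F_1=2\mathcal N(u,g)-u\,Q_{<D}\Box f-f\,\Box u+g\,\Box u,\qquad F_2=\Box\big(u(f-g)\big).$$

Let $r\in\{4,\infty\}$ and $1/s=1/2+1/r$. By (16), (26) and (4), the $L^sL^2$ norms of the four terms of $F_1$ are controlled by
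$$\|\partial u\|_{L^rL^\infty}\|\partial g\|_{L^2}+\|u\|_{L^rL^\infty}\|Q_{<D}\Box f\|_{L^2}\lesssim D^{1/2-1/r}c_ie_l,$$
$$\big\|[f]_i\big\|_{L^r_t}\|\Box u\|_{L^2}+\|g\|_{L^rL^2}\|\Box u\|_{L^2L^\infty}\lesssim\varepsilon D\,2^{-l/2-l/r}e_l.$$
Both right-hand sides are at most $D^{1/2-1/r}A$. The case $r=4$ is the required bound for $F_1$. The case $r=\infty$, together with (25), gives $\|F_2\|_{L^2}\lesssim D^{1/2}A$.

Finally, for $d\le D$, (24) gives
$$\|Q_dF_2\|_{L^2}\lesssim d2^l\Big(\|Q_{\ge d}(uf)\|_{L^2}+\|u\|_{L^\infty L^\infty}\|g\|_{L^2}\Big)\lesssim d^{1/2}c_ie_l.$$
This proves (29).

**Step 6. Derive the renormalized equation.**

It remains to estimate $\|W_k\|_V$, and by scaling we may take $k=0$. On $I$,
$$\Box(E_0\phi_0)=E_0\Box\phi_0+2\,\partial^\alpha E_0\,\partial_\alpha\phi_0+(\Box E_0)\phi_0.$$

By (1), $\phi\wedge\Box\phi=0$, so $\phi_{\le0}\wedge\Box\phi_0\simeq C_0(\Box\phi)$. Multiply on the left by $E_0$ and on the right by $\phi_{\le0}$. Since $E_0\phi_{\le0}=0$, this gives
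$$E_0\Box\phi_0\simeq b\,C_0(\Box\phi).$$
By (19) and the identity $\phi_{\le0}\cdot\partial_\alpha\phi_0\simeq C_0(\partial_\alpha\phi)$,
$$\partial^\alpha E_0\,\partial_\alpha\phi_0\simeq b\,\partial^\alpha\phi_{\le0}\,C_0(\partial_\alpha\phi)+\sum_{i\le j\le0}b\,\phi_j\,\mathcal N(\phi_i,\phi_0).$$

Let $F_{il}$ denote either $\mathcal N(\phi_i,\phi_l)$ with $i\le l$, or $\Box\phi_l$ with $i=l$. Using (6) and (18), we arrive at
$$\begin{aligned}\Box(E_0\phi_0)\simeq{}&\sum_{j\le0,\ i\le l\approx0}2^jb\,\phi_jF_{il}+\sum_{j\approx0,\ i\le l\le10}\langle i\rangle^2b\,\phi_jF_{il}\\&+\sum_{j>0,\ i\le l\approx j}b\,\phi_jF_{il}+\sum_{i\le j\le0}b\,\phi_j\,\mathcal N(\phi_i,\phi_0).\end{aligned} \tag{30}$$

**Step 7. Sum.**

Since $W_0=\tilde P_0(E_0\phi_0)$, it suffices to test (30) against a $q$-atom $v$ of frequency $1$. We apply (28) with $G=P_{\le l+2}(1_Ib\,\phi_jv)$. Put $\rho=2^{(\min(j,0,l)-j)(n/2-5/6)}$.

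By (5) and (16), $\|G\|_{L^4L^2}\lesssim\rho\,2^{-j/4}c_j$. By (23), for $d\le2^i$,
$$\|Q_{\ge d}G\|_{L^2}\lesssim\rho\,2^{-j/6}\min(d,2^j)^{-1/3}c_j.$$
Therefore
$$\Big|\int_I\!\int b\,\phi_jF_{il}\,v\Big|\lesssim\rho\,\max\big(2^{(i-j)/6},2^{(i-j)/2}\big)\,c_j\,\|F_{il}\|_{Z_i}. \tag{31}$$

For the first three sums in (30), we use the bound $\|F_{il}\|_{Z_i}\lesssim2^{l(1-n/2)}\gamma_l$ from (29). In the three cases, $\rho\,2^{l(1-n/2)}$ is respectively $O(1)$, $O(2^{l/6})$, and $O(2^{j(11/6-n)})=O(2^{-j/6})$. By (7), these sums contribute
$$\lesssim\sum_{j\le0,\ i\le O(1)}2^{j/2}2^{i/6}c_j\gamma_0+\sum_{i\le l\le10}\langle i\rangle^22^{(i+l)/6}\varepsilon c_0+\sum_{j>0,\ i\le j+O(1)}2^{-j/6}2^{(i-j)/6}\varepsilon c_j\lesssim\varepsilon c_0.$$

For the last sum, we use the second bound in (29) in full. It contributes
$$\lesssim c_0\sum_{i\le j\le0}2^{(i-j)/6}c_j\,(c_i+\varepsilon2^{i/2})\lesssim\varepsilon^2c_0,$$
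by Young's inequality and $\|c\|_{\ell^2}\le\varepsilon$.

With (15), this proves $\|W_k\|_V\lesssim\varepsilon e_k$ for every $k$. Then (20), (13) and (22) give
$$\|\partial\phi_k\|_{S_k}\lesssim\|W_k\|_V+\|R_k\|_{S_k}\lesssim\varepsilon e_k. \tag{32}$$
Proposition 4 follows. ∎

## 6. Linear estimates: the proof of (8), (9) and (10)

**Step 1. The atomic decomposition.**

Normalize $\|W\|_V=1$, and put $g^\pm(t)=e^{\mp it|D|}(\partial_t\pm i|D|)W(t)$. Then $\partial_tg^\pm=-e^{\mp it|D|}\Box W$. By the duality of $\ell^p$ and $\ell^q$, each of $g=g^\pm$ satisfies $\sup_t\|g(t)\|_2\lesssim1$ and
$$\sum_a\|g(t_{a+1})-g(t_a)\|_2^p\le1$$
for every increasing sequence $(t_a)$ in $I$.

For $\nu\ge0$, let $g_{(\nu)}$ be the step function that is reset to the current value of $g$ whenever $g$ has moved by $2^{-\nu}$. It has $O(2^{\nu p})$ steps, and $\|g-g_{(\nu)}\|_2\le2^{-\nu}$. Thus $g_{(\nu+1)}-g_{(\nu)}$ has $O(2^{\nu p})$ steps of size $O(2^{-\nu})$. Their $\ell^2$ norm is $O(2^{-\nu(1-p/2)})$, which is summable because $p<2$.

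At each time $t$, $\partial W(t)$ equals the sum over both signs of the spacetime gradient of the half-wave $e^{\pm it|D|}(\pm2i|D|)^{-1}f$, evaluated with $f=g^\pm(t)$. Substituting the telescoping series for $g^\pm$ gives (8).

**Step 2. The Strichartz estimate.**

For $a\in C_c^\infty(\mathbb R^n\setminus\{0\})$, put $K_a(t,x)=\int e^{i(x\cdot\xi+t|\xi|)}a(\xi)\,d\xi$. The method of stationary phase (see [14, Chapter VIII]) gives, for every $N$,
$$|K_a(t,x)|\lesssim_{a,N}\langle t\rangle^{-(n-1)/2}\big\langle|t|-|x|\big\rangle^{-N}. \tag{33}$$

Since $q\le4$, it suffices to prove (9) for a half-wave. By scaling and conjugation, take $k=0$ and $u=e^{it|D|}f$. Let $R=2^{-l}$, and let $a$ equal $1$ on the frequency support.

Any sphere meets a ball of radius $R$ in area $O(R^{n-1})$. So for balls $\Omega,\Omega'$ of radius $R$, (33) and Schur's test give
$$\|1_\Omega e^{it|D|}a(D)^21_{\Omega'}\|_{L^2_x\to L^2_x}\lesssim\min\big(1,(R^2/|t|)^{(n-1)/2}\big)\le R|t|^{-1/2}.$$
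By $TT^*$ and the Hardy–Littlewood–Sobolev inequality, $\|1_{\Omega(t)}u\|_{L^4L^2}\lesssim R^{1/2}\|u\|$ for any measurable family $\Omega(t)$ of such balls. This proves (9).

**Step 3. Time cutoffs.**

Define
$$\Delta_hG(t)=G(t+h)+G(t-h)-2\cos(h|D|)G(t).$$
The symbol of $\Delta_h$ has absolute value $4\,|\sin(\tfrac h2D_-)\sin(\tfrac h2(|\tau|+|\xi|))|$. If $D_->d$, both sines are $\gtrsim1$ in absolute value for at least half of the $h\in(0,1/d)$. Averaging in $h$ gives
$$\|Q_{\ge d}G\|_{L^2}\lesssim\sup_{0<h\le1/d}\|\Delta_hG\|_{L^2}. \tag{34}$$

For an interval $J$, let $J^h=\{t:[t-h,t+h]\subset J\}$. Let $\partial_hJ$ be the set of points of $J$ within $2h$ of an endpoint. Duhamel's formula
$$\Delta_hG(t)=-\int_{-h}^h\frac{\sin((h-|s|)|D|)}{|D|}\,\Box G(t+s)\,ds$$
gives
$$\|1_{J^h}\Delta_hG\|_{L^2}\lesssim h\,\big\|1_J\min(h,|D|^{-1})\Box G\big\|_{L^2}. \tag{35}$$

Suppose the $J$ are disjoint and $t$ lies in none of the sets $J^h$. Then each of $t,t\pm h$ that lies in some $J$ lies in $\partial_hJ$. Consequently
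$$\Big\|\Delta_h\sum_J1_JG_J\Big\|_{L^2}^2\lesssim\sum_J\Big(\|1_{J^h}\Delta_hG_J\|_{L^2}^2+\|1_{\partial_hJ}G_J\|_{L^2}^2\Big). \tag{36}$$
Estimate (10) follows from (34)–(36).

## 7. Null forms: the proof of (11)

Let $u=e^{is_1t|D|}f$ and $v=e^{is_2t|D|}g$, with $s_1,s_2=\pm1$, have frequencies $2^j,2^k$. By density we may take $\hat f$ and $\hat g$ smooth. We prove
$$\big\|\,|\Box|^{1/4}P_{\le l}(uv)\big\|_{L^2}\lesssim2^{\kappa(n-1)/2}2^{(j+k)/4}\|u\|\|v\|. \tag{37}$$

Up to a constant, the spacetime Fourier transform of $uv$ is
$$\int\hat f(\eta)\hat g(\xi-\eta)\,\delta(\tau-\varphi_\xi(\eta))\,d\eta,\qquad \varphi_\xi(\eta)=s_1|\eta|+s_2|\xi-\eta|.$$
On the surface $\varphi_\xi=\tau$, a direct computation gives
$$\big|\tau^2-|\xi|^2\big|=|\eta|\,|\xi-\eta|\,|\nabla\varphi_\xi(\eta)|^2. \tag{38}$$
This surface is an ellipsoid, one sheet of a hyperboloid, or a plane. It bounds a convex set, so its area inside a ball of radius $2^\kappa$ is $O(2^{\kappa(n-1)})$.

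If $\kappa=\min(j,k)$, the variable $\eta$ is confined to $O(1)$ such balls. By (38), the integral of $\delta(\tau-\varphi_\xi)$ over the relevant $\eta$ is then
$$\lesssim2^{\kappa(n-1)}2^{(j+k)/2}\big|\tau^2-|\xi|^2\big|^{-1/2}.$$
Cauchy–Schwarz and integration in $(\tau,\xi)$ prove (37) in this case. If $\kappa=l$, cut $\hat f$ and $\hat g$ into cubes of side $2^l$. Each cube interacts with $O(1)$ others, so the same argument and Cauchy–Schwarz over the cubes prove (37).

We have $2\mathcal N(u,v)=\Box(uv)$, and (38) gives $|\tau^2-|\xi|^2|\lesssim2^{j+k}$ on the Fourier support. Thus (37) implies (11).

We also record that, when $j=0$,
$$\|\Delta_hP_{\le l}(uv)\|_{L^2}\lesssim h^{1/4}2^{\kappa(n/2-3/4)}\|u\|\|v\|. \tag{39}$$
Indeed, the symbol of $\Delta_h$ is
$$\lesssim(hD_-)^{1/4}\le h^{1/4}|\xi|^{-1/4}\big|\tau^2-|\xi|^2\big|^{1/4}.$$
If $|k|>10$, then $|\xi|\sim\max(1,2^k)$ on the support of the product, and (37) gives (39) directly. If $|k|\le10$, apply (37) to each output frequency $2^{l'}\lesssim2^\kappa$ and sum the resulting factors $2^{l'(n/2-3/4)}$.

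## 8. The product estimate: the proof of (12)

**Lemma 5 (Divisibility).** *Let $u$ be a half-wave of frequency $1$. Let $J$ range over finitely many disjoint intervals, and let the $v_J$ be half-waves, of any frequency, with $\|\partial v_J(0)\|_2\le1$. Then*
$$\sum_J\|1_J\mathcal N(u,v_J)\|_{L^2}^4\lesssim\|u\|^4.$$

*Proof.* If $|J|\le1$, the summand is $\lesssim\|1_J\partial u\|_{L^4L^\infty}^4$. So (9) handles these intervals, and we may assume that every $|J|>1$.

By conjugation, take $u=e^{it|D|}f$. Let $a$ be a real cutoff equal to $1$ on the frequency support, and put $K=K_{a^2}$. Define
$$T_Jf=1_J\,\mathcal N(e^{it|D|}a(D)f,\,v_J).$$
For $z=(t,x)$ and $z'=(t',x')$ with $t\in J$ and $t'\in J'$, the kernel of $T_JT_{J'}^*$ is a constant times
$$\partial_\alpha v_J(z)\,(\partial^\alpha\partial^\beta K)(z-z')\,\overline{\partial_\beta v_{J'}(z')}.$$

Put
$$\ell(z)=\big(1,\ \mathrm{sgn}(t)\,x/|x|\big),\qquad \omega(z)=\langle t\rangle^{-1/2}\big\langle|t|-|x|\big\rangle^{-2}.$$
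For any symbol $a$ as in (33), integration by parts gives $(t\partial_\mu+x_\mu\partial_t)K_a=K_{a'}$ with $a'=-\partial_{\xi_\mu}(|\xi|a)$, for $\mu=1,\dots,n$. Also $|x/t-\mathrm{sgn}(t)x/|x||=\big||t|-|x|\big|/|t|$. Therefore (33) gives
$$\partial^\alpha K_a=-\ell^\alpha\partial_tK_a+O(\langle t\rangle^{-1}\omega),$$
the case $|t|\le1$ being trivial. Applying this twice, we obtain
$$\partial^\alpha\partial^\beta K=\ell^\alpha\ell^\beta\,\partial_t^2K+O(\langle t\rangle^{-1}\omega).$$
Since $\ell$ is even, the kernel of $T_JT_{J'}^*$ is $\lesssim\omega(z-z')\,H_J(z,z')\,H_{J'}(z',z)$, where
$$H_J(z,z')=|\ell^\alpha(z-z')\,\partial_\alpha v_J(z)|+\langle t-t'\rangle^{-1/2}|\partial v_J(z)|.$$

The first term of $H_J$ is controlled by the flux through cones, which we use in the weighted form of [1]. For a free wave $v$, $t>0$ and $\theta=\arctan$, the energy identity gives
$$\frac d{dt}\int\theta(|x|-t)|\partial v|^2\,dx\le-\int\theta'(|x|-t)\,|\ell^\alpha\partial_\alpha v|^2\,dx.$$
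Integrating, and reflecting time, we get
$$\iint\big\langle|t|-|x|\big\rangle^{-2}|\ell^\alpha\partial_\alpha v|^2\,dx\,dt\lesssim\|\partial v(0)\|_2^2.$$
The second term of $H_J$ is controlled by energy conservation, since $\int_{|t|\ge R}\langle t\rangle^{-3/2}dt\lesssim\langle R\rangle^{-1/2}$. Hence
$$\sup_{z'}\int_{|t-t'|\ge R}\omega(z-z')H_J(z,z')^2\,dz\lesssim\langle R\rangle^{-1/2}.$$

Now apply Cauchy–Schwarz to $\langle T_JT_{J'}^*g',g\rangle$ with the weight $\omega$. Pair $H_J(z,z')$ with $g'(z')$, and $H_{J'}(z',z)$ with $g(z)$. This gives
$$\|T_JT_{J'}^*\|\lesssim\langle\mathrm{dist}(J,J')\rangle^{-1/2}.$$
List the intervals in order as $J_1,J_2,\dots$. Their lengths exceed $1$, so $\|T_{J_\nu}T_{J_{\nu'}}^*\|\lesssim\langle\nu-\nu'\rangle^{-1/2}$. The discrete Hardy–Littlewood–Sobolev inequality yields
$$\Big\|\sum_JT_J^*g_J\Big\|_2\lesssim\Big(\sum_J\|g_J\|_{L^2}^{4/3}\Big)^{3/4}.$$
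The lemma is the dual of this estimate. ∎

We now prove (12). By scaling take $j=0$, so that $\kappa\le0$ and $d\le1$. We must bound the left-hand side by $2^{\kappa(n/2-5/6)}d^{-1/3}\|b\|_B$.

**Step 1. Remove the coefficient.**

Normalize $\|b\|_B=1$. Let $\tilde b$ be the convolution of $b$ with a spacetime mollifier at scale $1/d$ whose Fourier transform is supported in $|\tau|+|\xi|\le d/4$. Then $\|\tilde b\|_{L^\infty L^\infty}\lesssim1$ and $\|b-\tilde b\|_{L^4L^\infty}\lesssim d^{-1/4}$. By (5) and (9),
$$\|P_{\le l}((b-\tilde b)uv)\|_{L^2}\lesssim d^{-1/4}2^{\kappa(n-1)/2},$$
which is acceptable. Multiplication by $\tilde b$ changes $D_-$ and $|\xi|$ by at most $d/4$, and $d\le2^l$. So
$$Q_{\ge d}P_{\le l}(\tilde b\,uv)=Q_{\ge d}P_{\le l}\big(\tilde b\,Q_{\ge d/2}P_{\le l+2}(uv)\big).$$
It therefore suffices to treat $b=1$.

**Step 2. Cut at the jumps.**

Write $u=\sum_J1_Ju_J$ and $v=\sum_{J'}1_{J'}v_{J'}$. Apply (34) and (36) to the intervals $J\cap J'$, with $h\le1/d$. By (5), (9) and Hölder's inequality, the boundary terms in (36) sum to
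$$\lesssim\sum_{J,J'}h^{1/2}\big\|1_{J'}[u_J]_\kappa\big\|_{L^4_t}^2\|v_{J'}\|^2\lesssim d^{-1/2}2^{\kappa(n-1)}\sum_J\|u_J\|^2\Big(\sum_{J'}\|v_{J'}\|^4\Big)^{1/2}.$$
This is acceptable because $q\le4$.

**Step 3. Interpolate.**

Fix $J$, discard any zero waves, and put
$$y_{J'}=\frac{\|1_{(J\cap J')^h}\Delta_hP_{\le l}(u_Jv_{J'})\|_{L^2}}{\|u_J\|\,\|v_{J'}\|}.$$
By (39),
$$\|y\|_{\ell^\infty}\lesssim d^{-1/4}2^{\kappa(n/2-3/4)}.$$

For $k>10$, the product $u_Jv_{J'}$ has spatial frequency comparable to $2^k$. So for every $k$, the multiplier $\min(h,|D|^{-1})$ acts on it with norm $\lesssim d^{-1}\min(1,2^{-k})$. Also $\Box(u_Jv_{J'})=2\mathcal N(u_J,v_{J'})$ and $\|\partial v_{J'}(0)\|_2\sim2^k\|v_{J'}\|$. Hence (35) and Lemma 5 give
$$\|y\|_{\ell^4}\lesssim d^{-2}.$$

Interpolate between these two bounds with parameter $\vartheta=1/(12n)$. Since $7\vartheta/4\le1/12$ and $\vartheta(n/2-3/4)\le1/12$,
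$$\|y\|_{\ell^{48n}}\lesssim d^{-1/4-7\vartheta/4}\,2^{\kappa(1-\vartheta)(n/2-3/4)}\le d^{-1/3}2^{\kappa(n/2-5/6)}.$$
As $1/(48n)+1/q=1/2$, Hölder's inequality gives
$$\sum_{J'}y_{J'}^2\|v_{J'}\|^2\le\|y\|_{\ell^{48n}}^2.$$
Multiplying by $\|u_J\|^2$ and summing in $J$ bounds the remaining terms of (36). This proves (12), and completes the proofs of Theorems 3, 2 and 1. ∎
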